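# Superradiance of Frenkel excitons of arbitrary density in a layer of multilevel atoms: Quantum beats determine the exciton state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluorescence of Frenkel excitons in a monolayer of $N$ atoms with one ground level and $M\ge2$ upper levels, with no restriction on the exciton density. Within the rotating wave and Markov approximations, the light intensity is obtained exactly for every initial exciton state. Phase-space filling produces overtones and combination tones of the quantum beat, and we find their leading amplitudes in closed form. We then prove that, for every $N$ and $M$ and for all frequencies and couplings outside the zero set of a nonzero polynomial, the mean intensity determines the entire phase-averaged density matrix of the excitons. For V-type atoms this amounts to about $N^3/3$ real parameters, compared with at most four in the bosonic approximation. With a preceding pulse, $M(2N+1)$ intensity curves determine the full density matrix, and the linear growth of this number with $N$ is optimal.

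## I. INTRODUCTION

An exciton in a thin crystal radiates much faster than an isolated atom, because its transition dipole is shared coherently by many lattice sites [1,2]. This is a solid-state form of Dicke superradiance [3,4]. If two nearby upper levels decay to a common ground level, the two emission amplitudes interfere and the intensity shows quantum beats [5,6].

Jin, Zhang, Liu and Sun [7] asked which exciton states produce such beats in a slab of V-type atoms. They treated the two exciton modes as ideal bosons and found beats for factorized coherent states and for an entangled state. They suggested that beats could help to measure exciton states, and left anharmonic effects open. A bosonic theory allows only a small part of such a measurement. Its Heisenberg equations are linear, so the intensity depends on the state only through second moments. In the rotating wave approximation (RWA) these are four real numbers.

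Later work has extended the theory in several directions. The vacuum coupling between the upper levels can cause beats without an initial superposition [8]. Han *et al.* observed the collective form of this effect and solved it for one excitation [9]. For many excitations, exact solutions are known for two-level atoms [10] and for atoms with one upper level and several ground levels [11], where the dynamics closes on populations. Other multilevel schemes have been treated with distinguishable decay channels [12,13], and beats in the superfluorescence of V-type atoms have been computed numerically [14].

State reconstruction from a time-dependent expectation value has also been studied in general terms. One observable and a fixed unitary evolution are insufficient [15], whereas suitable dissipative evolutions can suffice [16–18]. Results for generic evolutions do not decide the present problem. Spontaneous emission offers only $2M-1$ parameters however large $N$ is, and its Liouvillian has systematic degeneracies. To our knowledge, it has not been established how much of a many-exciton state is contained in its beats.

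In this paper we show that, generically, the beats contain everything that phase symmetry allows. In Sec. II we formulate the model at arbitrary density. In Sec. III we solve its equations of motion. In Sec. IV we calculate the overtones of the quantum beat. In Sec. V we show that the intensity determines the exciton state, and give a necessary and sufficient condition for each beat frequency to occur. Section VI contains the conclusions. The longer proofs are in three appendices.

## II. MULTIMODE EXCITON SYSTEM WITH SU(M+1) STRUCTURE

Consider a monolayer of $N$ identical atoms with ground state $|g\rangle$ and upper states $|e_a\rangle$, $a=1,\dots,M$. The transition frequencies are $\Omega_a$, and the transition dipoles are parallel. As in Ref. [7], only light propagating normal to the layer is retained. The exciton states then form the permutation-symmetric subspace. The V-type atom is the case $M=2$.

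This subspace carries the symmetric representation of SU($M+1$). We realize it by Schwinger bosons $b_0,b_1,\dots,b_M$ with total occupation $N$:

$$
\sum_{l=1}^N|g\rangle_l\langle e_a|=b_0^\dagger b_a,\qquad 
\hat n=\sum_{a=1}^M b_a^\dagger b_a,\qquad 
b_0b_0^\dagger=N+1-\hat n. \tag{1}
$$

The exciton operators of Ref. [7] are $b_0^\dagger b_a/\sqrt N$, and the bosonic approximation replaces $b_0$ by $\sqrt N$. We keep $b_0$ as an operator.

We assume that linewidths and splittings are small compared with the optical frequency, and that the field starts in the vacuum. The RWA and the Markov approximation give the standard collective master equation, including cross damping [4,6,9]:

$$
\dot\rho=-i[H,\rho]+L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},\qquad
H=\sum_a\Omega_a b_a^\dagger b_a, \tag{2}
$$

$$
L=b_0^\dagger B,\qquad B=\sum_a v_ab_a,\qquad v_a=\sqrt{\gamma_a}>0 .
$$

Here $\hbar=1$, and $\eta_a=N\gamma_a$ are the superradiant rates of Ref. [7]. Exciton–exciton interactions will be added in Sec. V. Up to a constant factor and the retardation, the light intensity is the photon flux

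$$
I(t)=\langle L^\dagger L\rangle_t=-\frac{d}{dt}\langle\hat n\rangle_t . \tag{3}
$$

Equations (2) and (3) are invariant under $\rho\to e^{i\varphi\hat n}\rho e^{-i\varphi\hat n}$. Hence $I(t)$ depends only on the average $\bar\rho$ of the initial state over $\varphi$. This average consists of the blocks of $\rho$ with definite exciton number, and it has

$$
D=\sum_{n=1}^N\binom{n+M-1}{M-1}^2 \tag{4}
$$

independent real parameters.

## III. EQUATIONS OF MOTION WITHOUT THE BOSONIC APPROXIMATION

We represent a normally ordered operator by a polynomial $f(\phi,\psi)$, with $b_a^\dagger\to\phi_a$ and $b_a\to\psi_a$ for $a\geq 1$. Its expectation value in the initial state is written $\langle f\rangle$. Let $\mathcal P_p$ be the span of the monomials $\phi^\alpha\psi^\beta$ whose multi-indices satisfy $|\alpha|=|\beta|=p$. We call $p$ the degree.

Such a monomial annihilates all states with fewer than $p$ excitons. On the $p$-exciton states it equals $\sqrt{\alpha!\beta!}\,|\alpha\rangle\langle\beta|$. Therefore

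$$\mathcal P=\mathcal P_1\oplus\dots\oplus\mathcal P_N$$

is exactly the $D$-dimensional space of number-conserving operators that annihilate the exciton vacuum. Terms of degree above $N$ vanish and are dropped. The operator $\hat n$ corresponds to $Q=\sum_a\phi_a\psi_a$.

For $X\in\mathcal P$, the dissipative part of the Heisenberg equation is

$$
\tfrac12\left(L^\dagger[X,L]+[L^\dagger,X]L\right)
=\tfrac12\,b_0b_0^\dagger\left(B^\dagger[X,B]+[B^\dagger,X]B\right).
$$

The two commutators on the right correspond to $-v\cdot\partial_\phi f$ and $-v\cdot\partial_\psi f$. Multiplication by $\hat n$ maps $f\in\mathcal P_p$ to $(p+Q)f$. By Eq. (1), the Heisenberg generator therefore acts on $f\in\mathcal P_p$ as

$$
\mathcal Lf=i\sum_a\Omega_a(\phi_a\partial_{\phi_a}-\psi_a\partial_{\psi_a})f+(Q-u_p)\mathcal Df, \tag{5}
$$

where

$$
u_p=N+1-p,\qquad
\mathcal D=\sum_{a,b}\mathcal D_{ab},\qquad
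\mathcal D_{ab}=\tfrac12v_av_b\left(\phi_a\partial_{\phi_b}+\psi_b\partial_{\psi_a}\right). \tag{6}
$$

Moment hierarchies for collective emission go back to Agarwal [19], and triangularity is a general feature of master equations without gain [20]. The useful property here is that each diagonal block is a first-order differential operator:

$$
\mathcal Lf=-\mathcal K_pf+Q\mathcal Df,\qquad
\mathcal K_p=(K_p^*\phi)\cdot\partial_\phi+(K_p\psi)\cdot\partial_\psi, \tag{7}
$$

$$
(K_p)_{ab}=i\Omega_a\delta_{ab}+\tfrac12u_pv_av_b . \tag{8}
$$

The star denotes complex conjugation. The propagator of a block is thus a linear substitution,

$$
[E_p(t)f](\phi,\psi)=f\big(e^{-tK_p^*}\phi,\;e^{-tK_p}\psi\big).
$$

Since $Q\mathcal D$ raises the degree by one, the Dyson series in this term terminates. This gives the exact solution.

**Result 1.** *For every $N$, $M$ and initial state,*

$$
I(t)=-\frac d{dt}\sum_{p=1}^N\langle f_p(t)\rangle, \tag{9}
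$$

$$
f_1(t)=E_1(t)Q,\qquad 
f_{p+1}(t)=\int_0^tE_{p+1}(t-t')\,Q\mathcal Df_p(t')\,dt' .
$$

*If $z_a^{(p)}$ are the eigenvalues of the $M\times M$ matrix $K_p$, then the eigenvalues of $-\mathcal L$ on $\mathcal P$ are*

$$
\sum_a\big(\alpha_a z_a^{(p)*}+\beta_az_a^{(p)}\big),\qquad |\alpha|=|\beta|=p,\quad 1\le p\le N. \tag{10}
$$

For V-type atoms, with $\Delta=\Omega_1-\Omega_2$,

$$
z_\pm^{(p)}=\frac{i(\Omega_1+\Omega_2)}2+\frac{u_p(\gamma_1+\gamma_2)}4
\pm\frac12\sqrt{\Big[i\Delta+\frac{u_p}2(\gamma_1-\gamma_2)\Big]^2+u_p^2\gamma_1\gamma_2}. \tag{11}
$$

Let $N\to\infty$ at fixed $\eta_a$ and bounded exciton number. Then $\mathcal D=O(1/N)$, the $p$th term of Eq. (9) is $O(N^{1-p})$, and the first term is the bosonic theory. For $p=1$ and large $\Delta$, Eq. (11) gives the frequency shifts $\mp\eta_1\eta_2/4\Delta$. These agree with the intermode shifts in Sec. V of Ref. [7] when $|\Delta|\ll\Omega_a$.

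## IV. OVERTONES OF THE QUANTUM BEAT IN THE LIGHT INTENSITY

Individual beat frequencies are resolved when the splittings exceed the linewidths. We set $\Omega_a=\Omega_0+\omega_a/\epsilon$ and take $\epsilon$ small at fixed $N$, $\gamma$ and $\omega$.

We say that $\phi^\alpha\psi^\beta$ has *type* $k=\alpha-\beta$, and denote the span of the monomials of type $k$ by $\mathcal P^k$. Write $k=k^+-k^-$, where $k^\pm\geq0$ have disjoint supports. The *order* of $k$ is $j=|k^+|=|k^-|\le N$. A state has a *coherence of type $k$* if $\langle\beta|\rho|\alpha\rangle\ne0$ for some $\alpha-\beta=k$. For $k\ne0$, the triangularity noted in Sec. III shows that this holds exactly when some monomial of type $k$ has a nonzero expectation value.

In this section we assume:

(i) The numbers $k\cdot\omega$ are distinct for distinct types.

For $M=2$ this means only that $\Delta\ne0$. The spectrum of $\mathcal L$ then separates into clusters around the values $ik\cdot\Omega$. In Appendix A we construct a transformation $S=1+O(\epsilon)$ such that

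$$
S^{-1}\mathcal LS=\bigoplus_k\big[ik\cdot\Omega+\mathcal V_k(\epsilon)\big],\qquad 
S^{-1}Q=\sum_kq_k,\quad q_k\in\mathcal P^k . \tag{12}
$$

The intensity splits accordingly into tones:

$$
I(t)=\sum_ke^{ik\cdot\Omega t}I_k(t),\qquad
I_k(t)=-\big\langle S\,(ik\cdot\Omega+\mathcal V_k)\,e^{t\mathcal V_k}q_k\big\rangle . \tag{13}
$$

Label the monomials of a given type as $m_x$, with $x=(\alpha+\beta)/2$. The degree of $m_x$ is $|x|=\sum_ax_a$. At $\epsilon=0$ only the terms $\mathcal D_{aa}$ contribute to $\mathcal V_k$, so

$$
\mathcal V_k(0)\,m_x=-\lambda_xm_x+(\gamma\cdot x)\sum_am_{x+e_a},\qquad 
\lambda_x=u_{|x|}\,\gamma\cdot x, \tag{14}
$$

where $e_a$ are the unit vectors. This is the secular evolution, in which each transition has its own jump operator $v_ab_0^\dagger b_a$.

For $k\ne0$ the lowest monomial is $m_\kappa=\phi^{k^+}\psi^{k^-}$, with $\kappa=(k^++k^-)/2$. Appendix A shows that $q_0=Q+O(\epsilon)$ and that, for $k\neq0$,

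$$
q_k=-\epsilon^j\big[c_k\,(u_j-Q)m_\kappa+O(\epsilon)\big],\qquad
c_k=\frac{\prod_av_a^{|k_a|}}{k^+!\,k^-!}\;
\operatorname{per}\left[\frac1{i(\omega_{a_l}-\omega_{b_{l'}})}\right]_{l,l'=1}^{j}. \tag{15}
$$

Here "per" is the permanent. The list $(a_l)$ contains each index $a$ exactly $k_a^+$ times, and $(b_l)$ contains it $k_a^-$ times.

All $\lambda_x$ are positive, so $e^{t\mathcal V_k(\epsilon)}-e^{t\mathcal V_k(0)}=O(\epsilon)$ uniformly in $t\ge0$. Inserting Eq. (15) into Eq. (13) gives the amplitudes.

**Result 2.** *For every type $k$ of order $j\geq1$,*

$$
I_k(t)=\epsilon^{j-1}\Big[\,i(k\cdot\omega)\,c_k\,
\big\langle(N+1-\hat n)\,(b^{\dagger})^{k^+}b^{k^-}\big\rangle^{\rm sec}_t+O(\epsilon)\Big], \tag{16}
$$

*uniformly in $t\ge0$ and in the initial state. The superscript denotes evolution by Eq. (14). For V-type atoms, the leading envelope of the harmonic $e^{ij\Delta t}$ is*

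$$
\frac{(\gamma_1\gamma_2)^{j/2}}{(j-1)!\,(i\Delta)^{j-1}}\,
\big\langle(N+1-\hat n)(b_1^\dagger b_2)^j\big\rangle_t^{\rm sec}. \tag{17}
$$

For $j=1$ and low density, Eq. (17) is the interference term of Ref. [7]. The tones with $j\ge2$ are absent from the bosonic theory. The vacuum-induced beats of Refs. [8,9] belong to the remainder in Eq. (16).

As an example, take the state $(|j,0\rangle+e^{i\vartheta}|0,j\rangle)/\sqrt2$ with $j\ge2$. In the bosonic RWA theory its intensity is independent of $\vartheta$. By Eq. (17), its intensity in fact contains the leading overtone

$$
\frac{j\,u_j(\gamma_1\gamma_2)^{j/2}}{\Delta^{j-1}}\;
e^{-ju_j(\gamma_1+\gamma_2)t/2}\,
\cos\!\Big[j\Delta t+\vartheta-\frac{(j-1)\pi}2\Big]. \tag{18}
$$

The phase of a $j$-exciton superposition thus appears in the mean intensity, without any coincidence counting.

## V. DETERMINATION OF THE EXCITON STATE FROM THE LIGHT INTENSITY

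We now allow arbitrary splittings. The derivatives of the intensity at $t=0$ are $I^{(l)}(0)=-\langle\mathcal L^{l+1}Q\rangle$. They determine $\bar\rho$ by linear inversion whenever

$$
\mathcal W(\Omega,v)=\det\big[\mathcal LQ,\ \mathcal L^2Q,\ \dots,\ \mathcal L^DQ\big]\ne0 . \tag{19}
$$

The determinant is taken in the monomial basis. By Eq. (5), it is a polynomial in the $\Omega_a$ and $v_a$.

We must show that this polynomial is not identically zero. The main obstacle is the degeneracy of the Dicke ladder. The factor $n(N+1-n)$ takes the same value for $n$ and for $N+1-n$ excitons, and above half filling it leads to sums over decay paths with both signs. In Appendix B we prove that these sums do not cancel identically. This establishes our main result.

**Result 3.** *For every $N\ge1$ and $M\ge2$, the polynomial $\mathcal W$ is not identically zero. For all frequencies and couplings outside its zero set, the mean intensity determines $\bar\rho$. That is, two exciton states have the same $I(t)$ if and only if they have the same phase average.*

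There is no restriction on density or purity, and the beats need not be resolved. Since $I(t)$ is analytic, any time interval suffices. The $D$ samples $I(0),I(\tau),\dots,I((D-1)\tau)$ also suffice for small $\tau>0$, because $\mathcal L$ is then a polynomial in $e^{\tau\mathcal L}$. By Eq. (4), fewer samples cannot suffice.

For V-type atoms we can set $v_2=1$ by choosing the unit of time. Then $\mathcal W$ is a nonzero polynomial in $\Delta$ and $v_1$. Hence, for all but finitely many ratios $\gamma_1/\gamma_2$, the state $\bar\rho$ is determined at all but finitely many splittings.

Some exceptions are unavoidable. Suppose $\gamma_1=\gamma_2$, and remove the mean frequency from $H$. Let $\Theta$ exchange the two modes and take the complex conjugate in the Fock basis. Then $\Theta H\Theta^{-1}=-H$ and $\Theta L\Theta^{-1}=L$, so $\rho\to\Theta\rho\Theta^{-1}$ preserves Eqs. (2) and (3). The states $|1,0\rangle$ and $|0,1\rangle$ therefore have the same intensity for every $\Delta$.

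Result 3 answers the question of which states beat. Suppose that the tones are resolved as in Sec. IV and that $\mathcal W\ne0$. As $t$ varies, the vectors $(ik\cdot\Omega+\mathcal V_k)e^{t\mathcal V_k}q_k$ then span $\mathcal P^k$. Equation (13) gives the exact criterion

$$
I_k\equiv0\quad\Longleftrightarrow\quad\langle Sm\rangle=0\ \text{ for every monomial }m\text{ of type }k. \tag{20}
$$

Since $S=1+O(\epsilon)$, for generic $\omega$ and $v$ every state with a coherence of type $k$ emits the tone $k\cdot\Omega$ at all sufficiently large splittings.

Below a finite density, the word "generic" can be replaced by explicit conditions. In addition to (i), we require:

(ii) $c_k\ne0$ for all types $k\ne0$.

Both conditions hold automatically for $M=2$ and $\Delta\ne0$. Appendix B then gives the following statement.

**Result 4.** *Assume (i) and (ii), and let the $\gamma_a$ be linearly independent over the rationals. Consider states with at most $n_0$ excitons, where*

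$$
\frac{n_0-1}{N}<\frac{\gamma_{\min}}{\gamma_{\min}+\gamma_{\max}} . \tag{21}
$$

*Among these states, $I(t)$ determines $\bar\rho$ for all but finitely many $\epsilon$. Moreover, the leading term of Eq. (16) vanishes for all $t$ if and only if the state has no coherence of type $k$.*

Result 3 also extends to interacting excitons. Add to $H$ a term $UH_{\rm int}$, where $H_{\rm int}$ is any Hermitian operator on the exciton space that commutes with $\hat n$. Anharmonicities and collective Lamb shifts are examples. Equation (3) is unchanged, and $\mathcal P$ remains invariant. The determinant (19) becomes a polynomial in $U$. If it is nonzero at $U=0$, the intensity therefore determines $\bar\rho$ for all but finitely many $U$.

Finally, coherences between different exciton numbers can be reached by applying a short pulse before the decay:

$$
R_{a,\varphi}=\exp\big[\theta\,(e^{i\varphi}b_a^\dagger b_0-e^{-i\varphi}b_0^\dagger b_a)\big]. \tag{22}
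$$

In Appendix C we combine Result 3 with the usual multipole expansion of spin tomography, with the following outcome.

**Result 5.** *Suppose $\mathcal W\ne0$. For all but finitely many $\theta\in[0,2\pi)$, the $M(2N+1)$ intensity curves with $a=1,\dots,M$ and $\varphi=2\pi l/(2N+1)$, $l=0,\dots,2N$, determine the full density matrix. At fixed $M$, every scheme based on a fixed list of pulses followed by free decay needs at least of order $N$ curves. For V-type atoms, $4N+2$ curves suffice and more than $3N/4$ are necessary.*

## VI. CONCLUSION

We have solved for the fluorescence intensity of multimode Frenkel excitons in a monolayer at arbitrary density. Phase-space filling turns a coherence of order $j$ into a tone of order $j$, with the amplitude (16). For generic parameters, the mean intensity determines the whole phase-averaged state. The measurement of exciton states proposed in Ref. [7] is therefore possible in principle, and it relies on the nonlinearity that the bosonic approximation removes.

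The results concern the master equation (2) with known parameters. They do not cover counter-rotating terms, thick slabs or local dephasing, and the expansion (16) is taken at fixed $N$. We have proved uniqueness of the reconstruction, but have not bounded its sensitivity to noise. At low density the moments of degree $p$ enter with a factor $N^{1-p}$, so small or strongly excited samples are the natural candidates for an experiment. A complete description of the zero set of $\mathcal W$ remains open.

## APPENDIX A: SEPARATION OF THE BEAT FREQUENCIES

Write $\epsilon\mathcal L=\mathcal H+\epsilon\mathcal V$. Here $\mathcal H=ik\cdot\omega$ on $\mathcal P^k$, and $\mathcal V=\sum_{a,b}\mathcal V_{ab}$ with $\mathcal V_{ab}=(Q-u_p)\mathcal D_{ab}$ on $\mathcal P_p$. The operator $\mathcal V_{ab}$ changes the type by $e_a-e_b$.

We use standard analytic perturbation theory [21]. Define

$$
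\Pi_k(\epsilon)=\frac1{2\pi i}\oint(\zeta-\mathcal H-\epsilon\mathcal V)^{-1}d\zeta,\qquad 
S=\sum_k\Pi_k(\epsilon)\Pi_k(0), \tag{A1}
$$

where the contour is a small circle around $ik\cdot\omega$. By (i), $\Pi_k(0)$ projects onto $\mathcal P^k$. For small $\epsilon$ the operators (A1) are analytic in $(\epsilon,v)$ and never lower the degree. They satisfy $S=1+O(\epsilon)$ and $\Pi_k(\epsilon)S=S\Pi_k(0)$. This proves Eq. (12), with analytic $\mathcal V_k$ and

$$\mathcal V_k(0)=\Pi_k(0)\mathcal V\Pi_k(0),\qquad q_k=S^{-1}\Pi_k(\epsilon)Q .$$

In particular, $q_0=Q+O(\epsilon)$.

Now let $k$ have order $j\ge1$, and expand $\Pi_k(\epsilon)Q$ in powers of $\epsilon$. A term has a pole inside the contour only if it passes through type $k$. This takes at least $j$ factors $\mathcal V_{ab}$. If there are exactly $j$, their first indices form the multiset $k^+$ and their second indices form $k^-$.

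For a monomial $m$ of degree $p$, put $\tilde m=(u_p-Q)m$. Suppose that $m$ divides $m_\kappa$ and that $k_a>0>k_b$. Then $\mathcal D_{ab}m=0$, while $\mathcal D_{ab}Q=v_av_b\phi_a\psi_b$. It follows that

$$
\mathcal V_{ab}Q=-v_av_b\,\widetilde{\phi_a\psi_b},\qquad
\mathcal V_{ab}\tilde m=v_av_b\,\widetilde{\phi_a\psi_bm}. \tag{A2}
$$

Every contributing sequence of $j$ factors therefore maps $Q$ to the same vector, $-\prod_av_a^{|k_a|}\,\tilde m_\kappa$.

For the sequence $(a_1,b_1),\dots,(a_j,b_j)$, put $w_l=i(\omega_{a_l}-\omega_{b_l})$. The residue of its resolvent factors is

$$
\frac1{w_j\,(w_j+w_{j-1})\cdots(w_j+\dots+w_1)} .
$$

The denominators are nonzero by (i). Induction on $j$ shows that the sum of this expression over all orderings of $w_1,\dots,w_j$ is $1/(w_1\cdots w_j)$. The sum of the residues over all sequences is therefore

$$
\frac1{j!}\sum_{\text{sequences}}\frac1{w_1\cdots w_j}
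=\frac1{k^+!\,k^-!}\operatorname{per}\left[\frac1{i(\omega_{a_l}-\omega_{b_{l'}})}\right].
$$

This proves Eq. (15). The polynomial $\tilde m_\kappa$ represents the operator that appears in Eq. (16).

## APPENDIX B: NONVANISHING OF THE DETERMINANT

A vector $q$ is *cyclic* for a matrix $T$ if $q,Tq,T^2q,\dots$ span the whole space. We use the Hautus test [22]: $q$ is cyclic if and only if $\ell(q)\neq0$ for every nonzero left eigenvector $\ell$ of $T$.

### 1. Reduction to a single type

Define

$$
\sigma_a=\sum_{b\ne a}\frac1{\omega_a-\omega_b}.
$$

Choose $\omega$ to satisfy (i), (ii) and

(iii) $k\cdot\sigma\ne0$ for all types $k\ne0$.

Each of these finitely many conditions excludes only the zeros of a nonzero rational function, so such an $\omega$ exists. For (ii), all terms of the permanent have the same phase when every $\omega_a$ with $k_a>0$ exceeds every $\omega_b$ with $k_b<0$. For (iii), we have $k\cdot\sigma=\sum_{a<b}(k_a-k_b)/(\omega_a-\omega_b)$, and the $k_a$ are not all equal.

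Let $(\epsilon,\gamma)$ range over a small connected neighborhood of $(0,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. For $\epsilon\ne0$, the blocks in Eq. (12) are invertible and have disjoint spectra. Thus $\mathcal W\ne0$ if every $q_k$ is cyclic for $\mathcal V_k$.

Each determinant $\det[q_k,\mathcal V_kq_k,\dots]$ is analytic on this neighborhood. A finite product of nonzero analytic functions on a connected domain is nonzero. It is therefore enough to find, separately for each $k$, one point at which $q_k$ is cyclic.

We use the notation

$$
h_p=pu_p,\qquad n'=N+1-n,\qquad h_p-h_n=(n-p)(p-n'). \tag{B1}
$$

A *path* is a sequence of labels in which each step adds one unit vector. By Eq. (14), a left eigenvector of $\mathcal V_k(0)$ with eigenvalue $-\lambda$ satisfies

$$
(\lambda_y-\lambda)\,\ell(m_y)=(\gamma\cdot y)\sum_a\ell(m_{y+e_a}). \tag{B2}
$$

### 2. The type $k=0$

We set $\epsilon=0$, so that $q_0=Q$. For generic $\gamma$, the equality $\lambda_y=\lambda_x$ forces $u_{|y|}y=u_{|x|}x$. With $n=|x|$, Eq. (B1) then shows that $y=x$ or $y=x'$, where $x'=(n'/n)x$.

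Let $\ell$ be a left eigenvector, and let $n$ be the highest degree on which it is nonzero. The $\lambda_y$ of a given degree are distinct. So $\ell$ is nonzero on just one monomial $m_x$ of degree $n$, and $\lambda=\lambda_x$. Normalize $\ell(m_x)=1$. Unless $x'$ is a label of degree below $n$, Eq. (B2) determines $\ell$ and gives

$$
\ell(Q)=\sum_{0=y_0\to\cdots\to y_n=x}\ \prod_{p=1}^{n-1}\frac{\gamma\cdot y_p}{\lambda_{y_p}-\lambda_x}. \tag{B3}
$$

There are three cases.

**(a) $n'\ge n$.** At $\gamma=\mathbf 1$, every path has the same finite, nonzero weight $\prod_p p/(h_p-h_n)$. Hence (B3) is a nonzero rational function of $\gamma$.

**(b) $n'<n$, and $x'$ is an integer vector.** Equation (B2) at $y=x'$ requires $\sum_a\ell(m_{x'+e_a})=0$. This sum is a sum over paths from $x'$ to $x$, with the factors of Eq. (B3) for $n'<p<n$. At $\gamma=\mathbf 1$ all these factors are positive. The requirement therefore fails for generic $\gamma$, and no such eigenvector exists.

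**(c) $n'<n$, and $x'$ is not an integer vector.** No label of degree $n'$ is then parallel to $x$. We can choose a real vector $\xi$ with $\xi\cdot x=0$ and $\xi\cdot y\ne0$ for all labels $y$ of degree $n'$. Put $\gamma=\mathbf 1+s\xi$ and $d_p=\xi\cdot y_p$. Then $\lambda_x=h_n=nn'$ and $u_{n'}=n$, and the $p$th factor in Eq. (B3) is

$$
\frac{p+sd_p}{h_p-h_n+su_pd_p}=
\begin{cases}
\dfrac1n\Big(\dfrac{n'}{sd_{n'}}+1\Big),&p=n',\\[3mm]
\dfrac p{h_p-h_n}\big[1-s\chi_pd_p+O(s^2)\big],&p\ne n',
\end{cases}
$$

where

$$\chi_p=\frac{nn'}{p(n-p)(p-n')}.$$

Let $\mathbb E$ denote the uniform average over paths. Up to a nonzero constant factor, Eq. (B3) equals

$$
\frac{n'}s\,\mathbb E\Big[\frac1{d_{n'}}\Big]+C+O(s),\qquad
C=1-n'\sum_{p\ne n'}\chi_p\,\mathbb E\Big[\frac{d_p}{d_{n'}}\Big]. \tag{B4}
$$

The singular term can vanish, so we evaluate $C$. Conditional on $y_{n'}$, the steps before it and the steps after it are each in uniformly random order. Since $d_0=d_n=0$,

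$$
\mathbb E[d_p\mid y_{n'}]=\frac p{n'}\,d_{n'}\quad(p<n'),\qquad
\mathbb E[d_p\mid y_{n'}]=\frac{n-p}{\delta}\,d_{n'}\quad(p>n'),
$$

where $\delta=n-n'$. Therefore

$$
C=1+nn'\sum_{p=1}^{n'-1}\frac1{(n-p)(n'-p)}-\frac{nn'^2}\delta\sum_{p=n'+1}^{n-1}\frac1{p(p-n')}.
$$

Let $\mathsf H_m=\sum_{l=1}^m1/l$. By partial fractions, the first sum is $(\mathsf H_{n'-1}-\mathsf H_{n-1}+\mathsf H_\delta)/\delta$ and the second is $(\mathsf H_{\delta-1}-\mathsf H_{n-1}+\mathsf H_{n'})/n'$. Hence

$$
C=1+\frac{nn'}\delta\Big(\frac1\delta-\frac1{n'}\Big)=\Big(\frac{n'}{n-n'}\Big)^2>0 . \tag{B5}
$$

So (B3) is again a nonzero rational function.

There are finitely many labels $x$. For generic $\gamma$, including points arbitrarily close to $\mathbf 1$, every left eigenvector thus has $\ell(Q)\ne0$. The vector $q_0$ is cyclic at those points.

### 3. The types $k\ne0$

Here the degeneracy is lifted by the radiative shifts of the beat frequencies. At $\gamma=\mathbf 1$, second-order perturbation theory for the matrix (8) gives

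$$
z_a^{(p)}=i\Omega_a+\tfrac12u_p-\tfrac i4\epsilon u_p^2\sigma_a+O(\epsilon^2). \tag{B6}
$$

For small $\epsilon$ and $\gamma$ near $\mathbf 1$, the eigenvectors of $K_p$ are analytic and tend to the unit vectors as $\epsilon\to0$. Products of the corresponding linear forms in $\psi$, and of the conjugate forms in $\phi$, diagonalize $\mathcal K_p$. Apply to these products the part of $S^{-1}$ that preserves the degree. This gives a basis $m_x'=m_x+O(\epsilon)$ of $\mathcal P^k$ in which

$$
\mathcal V_k(\epsilon)\,m_y'=-\mu_ym_y'+\sum_{|y'|>|y|}T_{yy'}\,m_{y'}' .
$$

The coefficients $\mu_y$ and $T_{yy'}$ are analytic, and at $\epsilon=0$ they reduce to those of Eq. (14). At $\gamma=\mathbf 1$, Eqs. (10) and (B6) give

$$
\mu_y=h_p+\tfrac i4\epsilon\,u_p^2\,k\cdot\sigma+O(\epsilon^2),\qquad p=|y|. \tag{B7}
$$

By (iii), eigenvalues of different degrees are distinct for small $\epsilon\ne0$.

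Fix a label $x$ of degree $n$. Define a left eigenvector $\ell^x$ to be $1$ on $m'_x$ and $0$ on all other basis vectors of degree at least $n$. Its lower components follow from

$$
(\mu_y-\mu_x)\,\ell^x(m_y')=\sum_{y'}T_{yy'}\,\ell^x(m_{y'}').
$$

At $\gamma=\mathbf 1$, the factor $\mu_y-\mu_x$ tends to the nonzero number $h_p-h_n$, unless $p=n'$. For $p=n'<n$ it equals $\tfrac i4\epsilon(n^2-n'^2)\,k\cdot\sigma+O(\epsilon^2)$. In both cases the leading value is the same for all $y$ of degree $p$.

Set $\nu=1$ if $j\le n'<n$, and $\nu=0$ otherwise. The recursion shows that $\epsilon^\nu\ell^x$ has a limit $\bar\ell$ as $\epsilon\to0$, with

$$
\bar\ell(m_\kappa)=Z_x\prod_{p=j}^{n-1}\frac p{G_p}\ne0,\qquad
G_p=\begin{cases}h_p-h_n,&p\ne n',\\ \tfrac i4(n^2-n'^2)\,k\cdot\sigma,&p=n'.\end{cases} \tag{B8}
$$

Here $Z_x\geq1$ is the number of paths from $\kappa$ to $x$.

The limit $\bar\ell$ is a left eigenvector of $\mathcal V_k(0)$ with eigenvalue $-h_n$. Equation (14) also gives

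$$
\mathcal V_k(0)\,m_\kappa=-(\gamma\cdot\kappa)\,\tilde m_\kappa . \tag{B9}
$$

Thus $\bar\ell(\tilde m_\kappa)=h_n\bar\ell(m_\kappa)/j\ne0$. By Eq. (15) and (ii), $\ell^x(q_k)\ne0$ for every $x$ when $\epsilon\ne0$ is small enough.

Fix such an $\epsilon$. By continuity, for $\gamma$ near $\mathbf 1$ we still have $\ell^x(q_k)\ne0$, and eigenvalues of different degrees remain distinct. For two labels $x\ne y$ of the same degree $p$,

$$\nabla_\gamma(\mu_x-\mu_y)=u_p(x-y)+O(\epsilon)\ne0 .$$

We can therefore choose $\gamma$ near $\mathbf 1$ so that all eigenvalues are simple. Every left eigenvector is then a multiple of some $\ell^x$, and $q_k$ is cyclic. Together with parts 1 and 2, this proves Result 3.

### 4. Explicit conditions at bounded density

For states with at most $n_0$ excitons, we drop all degrees above $n_0$. Condition (21) implies $2n_0-1<N+1$, so no two distinct remaining degrees add up to $N+1$. By rational independence, $\lambda_x=\lambda_y$ forces $u_{|x|}x=u_{|y|}y$, and hence $x=y$. The eigenvalues of each $\mathcal V_k(0)$ are thus simple.

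For $|y|=p\le n_0-1$, condition (21) also gives

$$
\lambda_{y+e_a}-\lambda_y=(N-p)\gamma_a-\gamma\cdot y\ \ge\ (N-p)\gamma_{\min}-p\gamma_{\max}>0 .
$$

Every factor $(\gamma\cdot y)/(\lambda_y-\lambda_x)$ along a path ending at $x$ is therefore negative. All paths in a given sum have the same length, so they contribute with the same sign. Hence every left eigenvector has $\ell(Q)\ne0$ if $k=0$, and $\ell(m_\kappa)\ne0$ if $k\neq0$. In the latter case Eq. (B9) gives $\ell(\tilde m_\kappa)\neq0$.

Thus $Q$ is cyclic for $\mathcal V_0(0)$, and $\tilde m_\kappa$ is cyclic for $\mathcal V_k(0)$. Together with (i) and (ii), the second fact is the assertion of Result 4 about Eq. (16). By Eq. (15) and continuity, every $q_k$ is cyclic for small $\epsilon\neq0$. The truncated determinant (19) is then a nonzero polynomial in $1/\epsilon$, which proves the other assertion.

## APPENDIX C: COHERENCES BETWEEN DIFFERENT EXCITON NUMBERS

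Decompose $\rho=\sum_k\rho^{[k]}$, where $[b_c^\dagger b_c,\rho^{[k]}]=k_c\rho^{[k]}$ for $c=1,\dots,M$. The sum $r=\sum_ck_c$ may now take any integer value from $-N$ to $N$. By Hermiticity, it is enough to determine the components with $r\ge0$. For such a component, choose an index $a$ with $k_a\ge0$.

By Result 3, the intensity after the pulse determines the phase average of $R_{a,\varphi}\rho R_{a,\varphi}^\dagger$. Since $R_{a,\varphi}=e^{i\varphi\hat n}R_{a,0}e^{-i\varphi\hat n}$, the contribution of $\rho^{[k]}$ carries the factor $e^{-ir\varphi}$. A discrete Fourier transform over the $2N+1$ phases separates the values of $r$. The pulse conserves $k_c$ for $c\ne a$. We therefore know the component with index $k-re_a$ of $R_{a,0}\rho^{[k]}R_{a,0}^\dagger$.

The operators with given $k_c$, $c\ne a$, form a representation of the SU(2) group of the transition $g\leftrightarrow e_a$, acting by conjugation. The indices $k$ and $k-re_a$ correspond to the weights

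$$\mu=\tfrac12(k_a+r),\qquad \mu'=\tfrac12(k_a-r).$$

Because $|\mu'|\le\mu$, every irreducible component containing the weight $\mu$ also contains $\mu'$. On a component of spin $J$, the map from $\rho^{[k]}$ to the known data is multiplication by the Wigner function $d^J_{\mu'\mu}(2\theta)$, up to a phase. This is a nonzero trigonometric polynomial, and only finitely many such functions occur. Away from their zeros, every $\rho^{[k]}$ is determined.

For the lower bound, let $d=\binom{N+M}M$ be the dimension of the exciton space. One intensity curve supplies at most $D$ independent real linear functions of the state. At least $(d^2-1)/D$ curves are therefore needed. At fixed $M$, $d^2$ grows as $N^{2M}$ and $D$ as $N^{2M-1}$. For $M=2$,

$$
\frac{d^2-1}D\ \ge\ \frac{d^2}{D+1}=\frac{3(N+1)(N+2)}{2(2N+3)}>\frac{3N}4 .
$$

This proves Result 5.
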